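\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\monst}{\mathfrak{C}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\Ct}{C_{\mathrm{tor}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
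\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Universal covers of connected finite Morley rank groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the ``universal covers'' of an arbitrary connected group of finite Morley rank in a countable language. A cover is determined by the model it covers and by its part over the algebraic closure of the empty set. This removes the hypotheses of rigidity, divisibility and commutativity from a theorem of Bays, Hart and Pillay, and it fails in Morley rank $\omega$. We also find when the torsion suffices as an invariant. As a consequence, their characterisation of the exponential map of an abelian variety over a number field extends to every compact complex torus.
\end{abstract}

\section{Introduction}

\subsection{Characterising universal covers}

Let $G$ be a connected group of finite Morley rank, possibly with extra structure, in a countable language, and let $T$ be its theory. Fix a \emph{tower}
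\[ G=G_0\twoheadleftarrow G_1\twoheadleftarrow G_2\twoheadleftarrow\cdots \]
of connected groups and surjective homomorphisms with finite kernels, all $\emptyset$-definable in $T^{\mathrm{eq}}$. After naming constants, one may take a tower cofinal among all such covers of $G$ defined over $\acl^{\mathrm{eq}}(\emptyset)$. Then $\wh G:=\varprojlim G_i$ plays the role of the universal cover. If $G$ is commutative and divisible, the \emph{standard tower}, in which $G_i\to G$ is $[i!]:G\to G$, is cofinal in this sense.

We equip the group $\wh G$ with its projections $\rho_i$ and with a predicate for the natural lift of each connected $\emptyset$-definable subgroup $H\le G^n$. A model of its theory consists of a model $M\vDash T$, a group $\wt M$ with maps $\rho_i:\wt M\to G_i(M)$, and subgroups $\wt H\le\wt M^n$. We will need only four simple properties of these structures (Definition~\ref{def:cover}), and we call any structure which has them a \emph{cover of $M$}.

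Suppose that $G$ is commutative and divisible, with the standard tower, and that $G$ is \emph{rigid}, meaning that all connected definable subgroups of its powers are defined over $\acl^{\mathrm{eq}}(\emptyset)$. Bays, Hart and Pillay \cite[Theorem~3.31]{BHP} proved that a model of the theory of $\wh G$ is then determined by its restriction to a prime model $M_0\prec M$, together with the isomorphism type of $M$ over $M_0$.

We show that none of these hypotheses is needed, and that the prime model can be replaced by the algebraic points. The \emph{algebraic part} of a cover consists, for each $H\supseteq[G,G]^n$ as above, of the elements of $\wt M^n/\wt H$ whose image in $G^n/H$ is algebraic over $\emptyset$. Its structure is specified in Subsection~\ref{ssec:parts}.

\begin{theorem}\label{thm:main}
Let $G$ be any connected group of finite Morley rank in a countable language, with any tower.
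\begin{enumerate}[(i)]
\item Let $\wt M$ and $\wt M'$ be covers of $M$ and $M'$. Every isomorphism of their algebraic parts which lies over an isomorphism $M\to M'$ is induced by an isomorphism $\wt M\to\wt M'$.
\item The algebraic part of a cover of one model of $T$ is the algebraic part of a cover of every model of $T$.
\end{enumerate}
\end{theorem}

As in \cite{BHP}, the isomorphism produced in (i) need not lie over the given isomorphism $M\to M'$. The bound on the rank is optimal: the classification fails, even over the prime model, for a rigid divisible commutative group of Morley rank $\omega$ (Proposition~\ref{prop:omega}).

The proof has three stages.
\begin{enumerate}[(i)]
\item Galois groups act trivially on the lifts of a commutator. This reduces the problem to commutative groups.
\item Over an algebraically closed set, the Galois action on the lifts of a point is governed, up to finite index, by a subgroup defined \emph{without parameters}. This is why rigidity is unnecessary.
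\item The same holds over a union of independent models. We prove this by taking differences, which removes one model at a time. Back-and-forth arguments along a system of countable submodels then give the theorem.
\end{enumerate}

\subsection{Torsion, complex tori, and an outline of the paper}

Inside the algebraic part is the \emph{torsion part}. For an exponential map it amounts to the restriction of the map to the $\Q$-span of its kernel. Say that $G$ has the \emph{Kummer property} if the Galois action over the torsion on the lifts of each tuple is, up to finite index, as large as the $\emptyset$-definable subgroups allow (see Subsection~\ref{ssec:parts}).

\begin{theorem}\label{thm:torsion}
Let $G$ be as in Theorem~\ref{thm:main}, and let $\wt M$ be a cover of an uncountable saturated model $M$. Consider the covers of $M$ with the same torsion part as $\wt M$, up to isomorphism over that part.
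\begin{enumerate}[(i)]
\item If $G$ has the Kummer property, there is only one.
\item If it does not, and $\ker\rho_0$ is countable, there are $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Now let $X$ be a compact complex torus, with Lie algebra $LX$. A \emph{subquotient} is a quotient $H/J$ of complex subtori of a power of $X$. Up to isogeny there are finitely many simple subquotients. So we may fix a subquotient $A$ which is an abelian variety and which contains an isogenous copy of each simple algebraic subquotient. Fix also a finitely generated field $k_0\le\C$ over which $A$ and its endomorphisms are defined.

\begin{theorem}\label{thm:tori}
Let $\rho,\rho':LX\to X$ be group homomorphisms, each of which maps $LH$ onto $H$ for every subtorus $H$ of every power of $X$. Suppose that they have the same kernel and agree on its $\Q$-span. Then $\rho'\sigma=\theta\rho$ for some group automorphisms $\sigma$ of $LX$ and $\theta$ of $X$ such that:
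\begin{enumerate}[(i)]
\item $\sigma$ preserves each $LH$ and fixes $\ker\rho$ pointwise;
\item $\theta$ preserves each $H$, permutes the closed analytic subsets of each $X^n$, and acts on $A$ by a field automorphism $\tau\in\Aut(\C/k_0)$.
\end{enumerate}
\end{theorem}

If $X$ is an abelian variety we may take $A=X$. Each $H$ is then the image of an endomorphism of $X^n$, so the first hypothesis says that $\rho$ and $\rho'$ are surjective and $\End(X)$-linear. When moreover $k_0$ is a number field, this is \cite[Theorem~1.1]{BHP} for $X$. The proof of Theorem~\ref{thm:tori} supplies, for complex tori in a natural language, the Kummer theory asked for in \cite[Question~5.1]{BHP}.

Section~\ref{sec:covers} introduces covers and reduces to the commutative case. Section~\ref{sec:class} proves Theorems~\ref{thm:main} and~\ref{thm:torsion}, and Section~\ref{sec:tori} proves Theorem~\ref{thm:tori}. Section~\ref{sec:examples} contains the counterexample in rank $\omega$. The appendix records the arithmetic input to Section~\ref{sec:tori}.

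\subsection{The literature}

Uniqueness of the cover of $\mathbb G_m$ is due to Zilber and Bays--Zilber \cite{Z06,BZ}. Gavrilovich \cite{Gav} treated abelian varieties up to cardinality $\aleph_1$. The closest earlier result is that of \cite{BHP}, whose language and overall strategy we follow.

Kummer theory over a model, for divisible commutative groups of finite Morley rank, is due to Bays, Gavrilovich and Hils \cite{BGH}, following an idea of Gabber. They note that the method also applies to Artin--Schreier covers. Lemma~\ref{lem:words} and Proposition~\ref{prop:one} rest on the same idea. For algebraic groups, the finiteness over the commutator subgroup used in stage (i) appears in \cite{Kam}.

Independent systems come from Shelah \cite[XII]{Sh}; see also \cite{Hart}. The device of comparing a tuple with a conjugate over one face of the system is adapted from \cite[Proposition~3.26]{BHP}, and specialisations were used for a similar purpose in \cite{BZ}. For semiabelian varieties, the principle that categoricity forces Kummer theory goes back to Zilber \cite{Z03}. The Kummer property can fail for such varieties \cite{JR}.

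\subsection{Notation}

We work in $T^{\mathrm{eq}}$, with monster model $\monst$. Models contain their imaginaries, and $\acl$ and $\dcl$ are taken in this sense. We use standard facts on $\omega$-stable theories and groups \cite{GST} freely. We write $H^o$ for the connected component of $H$.

As in \cite{BHP}, we name countably many constants if necessary so that every connected $\acl(\emptyset)$-definable subgroup of a power of $G$ is $\emptyset$-definable. The set of these subgroups is $\HH$.

Maps are applied to tuples coordinatewise. For subgroups $K,K'$ of an abelian group, $K\lesssim K'$ means that $K\cap K'$ has finite index in $K$. This relation is transitive.

\section{Profinite universal covers}\label{sec:covers}

\subsection{$\wh G$ and its Kummer groups}

The kernel of $G_i\to G$ is finite and normal in a connected group, so it is central. Hence $\Pi:=\ker(\wh G\to G)$ is a central profinite subgroup. For a connected definable $H\le G^n$, let $H_i$ be the connected component of its preimage in $G_i^n$. It is the only connected definable subgroup of $G_i^n$ with image $H$. Put
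\[ \wh H:=\varprojlim H_i,\qquad \Pi_H:=\wh H\cap\Pi^n. \]
The maps $\wh H\to H_i$ and $\Pi_H\to\ker(H_i\to H)$ are onto.

By Zilber's theorem, $D:=[G,G]$ is definable and connected, and $D_i=[G_i,G_i]$. In particular the $G_i$ are commutative if $G$ is. We give $Q:=G/D$ the tower $Q_i:=G_i/D_i$.

Call a set $A$ \emph{admissible} if $\dcl(A)$ contains the kernels of all $G_i\to G$. Every algebraically closed set is admissible. Let $A$ be admissible, let $c\in G^n$, and let $\wh c\in\wh G^n$ lift $c$. For $\theta\in\Aut(\monst/Ac)$ put
\[ \kappa(\theta,c):=\theta(\wh c)\,\wh c^{-1}\in\Pi^n. \]
This does not depend on $\wh c$, and it is multiplicative both in $\theta$ and in $c$. Its values form the \emph{Kummer group} $K(c/A)\le\Pi^n$. This group is closed, since $\zeta$ belongs to it exactly when $\tp(\zeta_ic_i/A)=\tp(c_i/A)$ for all $i$.

\begin{lemma}\label{lem:K}
Let $A$ be admissible and $c\in G^n$.
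\begin{enumerate}[(i)]
\item For any finite tuple $b$, the group $K(c/Ab)$ is open in $K(c/A)$.
\item If $c$ lies in a connected $A$-definable subgroup $H$, then $K(c/A)\le\Pi_H$, with equality when $c$ is generic in $H$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The type $\tp(b/Ac)$ has finite multiplicity. So the automorphisms preserving $\tp(b/\acl(Ac))$ have finite index in $\Aut(\monst/Ac)$. Each of them agrees on $\acl(Ac)$ with one which fixes $b$.

(ii) Take $\wh c\in\wh H$; the inclusion follows. If $c$ is generic and $\zeta\in\Pi_H$, then $c_i$ and $\zeta_ic_i$ both realise the unique generic type of $H_i$ over $A$.
\end{proof}

\begin{lemma}\label{lem:words}
Let $w$ be an $m$-tuple of group words in $n$ variables, let $H\le G^n$ be in $\HH$, and let $J:=w(H)D^m$. Then $J\in\HH$, and $w(\Pi_H)$ is an open subgroup of $\Pi_J$.
\end{lemma}
\begin{proof}
Modulo commutators $w$ is a homomorphism. So $J$ is a connected subgroup, $J_i=w(H_i)D_i^m$, and $w(\Pi_H)\le\Pi_J$. Let $A=\acl(\emptyset)$ and let $z$ be generic in $J$ over $A$. Write $z=w(h)d$, where $h\in H$ and $d$ is a product of commutators of entries of a finite tuple $b$. If $\theta$ fixes $Ahb$, then $\kappa(\theta,d)=1$ because $\Pi$ is abelian, so $\kappa(\theta,z)=w(\kappa(\theta,h))$. Thus $w(\Pi_H)$ contains $K(z/Ahb)$, which is open in $\Pi_J$ by Lemma~\ref{lem:K}.
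\end{proof}

\subsection{Axioms for covers}

\begin{definition}\label{def:cover}
A \emph{cover} of $M\vDash T$ is a group $\wt M$, with homomorphisms $\rho_i:\wt M\to G_i(M)$ compatible with the tower and a subgroup $\wt H\le\wt M^n$ for each $H\le G^n$ in $\HH$, such that:
\begin{enumerate}[(C1)]
\item $\rho_i(\wt H)=H_i(M)$.
\item The map $H\mapsto\wt H$ preserves inclusions and cartesian products, $\wt 1=1$, and $\wt G=\wt M$.
\item $\wt D$ contains all commutators. For each $H$, we have $\wt H=\wt{HD^n}\cap\rho_i^{-1}(H_i)$ for all large $i$.
\item Suppose $G$ is commutative, $u$ is an integer matrix, and $uH=J$. Then $u\wt H\subseteq\wt J$, and for every $i$ there is $j\ge i$ with
\[ \wt J\cap\ker\rho_j\subseteq u(\wt H\cap\ker\rho_i). \]
For general $G$, we require this of $\wt M/\wt D$, with its maps to the $Q_i(M)$ and its subgroups $\wt H/\wt D^n$ for $H\supseteq D^n$.
\end{enumerate}
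An \emph{isomorphism} of covers is a pair $(F,\tau)$, where $\tau:M\to M'$ is an isomorphism and $F:\wt M\to\wt M'$ is a group isomorphism which respects every $\wt H$ and satisfies $\rho_i'F=\tau\rho_i$.
\end{definition}

For commutative $G$, (C3) says only that $\wt M$ is commutative. We write $\rho:=\rho_0$ and $\Lambda:=\ker\rho$. For a tuple $x$ from a cover, we write $x_i:=\rho_i(x)$ and $\wh x:=(x_i)_i$. If $N\prec M$, then $\wt N:=\rho^{-1}(G(N))$, with the induced structure, is a cover of $N$. We call it the \emph{restriction} to $N$.

\begin{lemma}\label{lem:examples}
\begin{enumerate}[(i)]
\item Every structure elementarily equivalent to $(\wh G(M),M)$, with the subgroups $\wh H$, is a cover.
\item Let $G$ be commutative and divisible, with the standard tower. Let $\wt M$ be a $\Q$-vector space and $\rho:\wt M\to G(M)$ a homomorphism. Suppose we have subspaces $\wt H$ satisfying (C2), with $\rho(\wt H)=H(M)$ and $u\wt H=\wt{uH}$ for all integer matrices $u$. Then $\rho_i(x):=\rho(x/i!)$ makes $\wt M$ a cover.
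\end{enumerate}
\end{lemma}
\begin{proof}
(i) Once the indices are fixed, each instance of an axiom is first order. So it suffices to consider $\wh G(M)$, where (C1) and (C2) are clear and $\wh D$ contains the commutators. By Lemma~\ref{lem:words}, $\Pi_H$ is open in $\Pi_{HD^n}$. Since $\wh H\to H_i$ is onto, it follows that
\begin{equation}\label{eq:level}
\wh H=\wh{HD^n}\cap\rho_i^{-1}(H_i)\qquad\text{for large }i.
\end{equation}
This gives (C3). For $H=1$ it says that $\wh D\to D_i$ is bijective for large $i$. Then $G_j=G_i\times_{Q_i}Q_j$ for $j\ge i$, and so $\wh G/\wh D=\wh Q$.

For (C4) we may therefore assume $G$ commutative. By Lemma~\ref{lem:words}, $u:\Pi_H\to\Pi_J$ has open image. So it takes open subgroups to closed subgroups of finite index, which are open.

(ii) Here $H_i=H$, and only the last part of (C4) needs proof. Let $S=H\cap\ker u$ and $e=[S:S^o]$. Given $\lambda\in\wt J\cap\ker\rho$, write $\lambda=uy$ with $y\in\wt H$. Then $\rho(ey)\in S^o$, so $\rho(ey)=\rho(z)$ for some $z\in\wt{S^o}$. As $uz=0$, we get $e\lambda=u(ey-z)\in u(\wt H\cap\ker\rho)$. Hence any $j$ such that $e\cdot i!$ divides $j!$ will do.
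\end{proof}

\subsection{Reduction to commutative groups, and existence}

\begin{lemma}\label{lem:reduce}
Every cover for $Q$ has the form $\wt M/\wt D$ for some cover $\wt M$ for $G$. Every isomorphism between two such quotients lifts to an isomorphism of the covers for $G$.
\end{lemma}
\begin{proof}
Let $\wt M$ be a cover for $G$ and put $\wt Q:=\wt M/\wt D$. By (C1), and (C3) for $H=1$, the map $x\mapsto\wh x$ identifies $\wt D$ with $\wh D(M)$. So $x\mapsto(\wh x,x\wt D)$ gives the first of the following identifications, and (C3) gives the second:
\[ \wt M=\wh G(M)\times_{\wh Q(M)}\wt Q,\qquad
\wt H=\{(g,y)\in\wt M^n\mid g\in\wh H,\ y\in\wt{HD^n/D^n}\}. \]
An isomorphism $(F,\tau)$ of the quotients therefore lifts to $(g,y)\mapsto(\tau g,Fy)$.

Conversely, given a cover $\wt Q$, define $\wt M$ and $\wt H$ by these formulas. Since $\wh G/\wh D=\wh Q$, we have $\wt M/\wt D=\wt Q$, and for $H\supseteq D^n$ the group $\wt H$ is the full preimage of $\wt{H/D^n}$. This gives (C4), and (C1) for such $H$. Axiom (C2) is clear, and (C3) follows from \eqref{eq:level}. Finally (C3) yields (C1) for any $H$ and large $i$, hence for all $i$.
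\end{proof}

From now until the end of Section~\ref{sec:class} we replace $G$ by $Q$, keeping the theory $T$. Thus $G$ is a connected commutative $\emptyset$-definable group, written additively.

\begin{lemma}\label{lem:exist}
If $N\prec M$, then every cover $\wt N$ of $N$ is the restriction of a cover of $M$.
\end{lemma}
\begin{proof}
We first construct retractions $r:G_i(M)\to G_i(N)$ which together preserve every $\emptyset$-definable subgroup of every finite product of the $G_i$. This is the usual proof of pure-injectivity. Start with the identity on the $G_i(N)$, and add one element $a$ at a time. Choose a $\emptyset$-definable subgroup $S$ and a tuple $b$ from the current domain such that $(a,b)\in S$ and the fibre $S(0)$ is minimal. Since $b$ lies in the projection of $S$, so does $rb$. Choose $ra\in N$ in the fibre $S(rb)$.

Suppose that also $(a,b')\in S'$, and let $S''$ be the subgroup defined by the conjunction of the two conditions. By minimality $S''(0)=S(0)$. So the nonempty fibre $S''(rb,rb')$ equals $S(rb)$, and $(ra,rb')\in S'$. This completes the construction.

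The maps $r$ are homomorphisms compatible with the tower. Let $V_i\le G_i(M)$ be their kernels. Then $H_i(M)=H_i(N)\oplus(H_i\cap V_i^n)$. The map $H_i(M)\to H(M)$ is onto and its kernel lies in $N$, so $H_i\cap V_i^n\to H\cap V_0^n$ is bijective. Let $s_i:V_0\to V_i$ be the inverse for $H=G$, and put
\[ \wt M:=\wt N\oplus V_0,\quad \rho_i(x,v):=\rho_i(x)+s_i(v),\quad \wt H:=\wt H(\wt N)\oplus(H\cap V_0^n). \]
The decomposition of $H_i(M)$ gives (C1). The kernels of the $\rho_i$ are unchanged, and the other axioms pass from $\wt N$ to $\wt M$.
\end{proof}

\section{Classification of covers}\label{sec:class}

\subsection{Parts of a cover}\label{ssec:parts}

We will extend isomorphisms from three kinds of subobject. The next definition treats them together.

\begin{definition}
Let $C\subseteq M\vDash T$. A \emph{base} in $M$ over $C$ is a family $B$ of subgroups $B_H\le(G^n/H)(M)$, for $H\in\HH$, such that for all integer matrices $u$:
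\begin{enumerate}[(B1)]
\item every element of $G_i^n/H_i$ lying over an element of $B_H$ is in $\dcl(C)$;
\item $B_{H\times J}=B_H\times B_J$, and $uB_H\subseteq B_J$ whenever $uH\subseteq J$;
\item if $c\in G^n(M)$ and $uc+J\in B_J$, then $c+H\in B_H$ for $H=(u^{-1}J)^o$.
\end{enumerate}
\end{definition}

By (B2), and (B3) for the diagonal map, the set of $H$ with $c+H\in B_H$ is closed under $(H,J)\mapsto(H\cap J)^o$. So it has a least element $H(c)$. Again by (B2) and (B3),
\begin{equation}\label{eq:locus}
c+J\in B_J\iff H(c)\subseteq J,\qquad\qquad H(uc)=uH(c).
\end{equation}
By (B1), $C$ is admissible and $K(c/C)\le\Pi_{H(c)}$. We call $B$ a \emph{Kummer base} if $K(c/C)$ is open in $\Pi_{H(c)}$ for every tuple $c$ from $G(M)$. For this it suffices to find, for each $c$, some $H$ with $c+H\in B_H$ and $\Pi_H\lesssim K(c/C)$.

The \emph{$B$-part} of a cover $\wt M$ is the family of preimages $\wt B_H\le\wt M^n/\wt H$ of the $B_H$. It carries the maps $\rho_i:\wt B_H\to G_i^n/H_i$, and the maps $u:\wt B_H\to\wt B_J$ for $uH\subseteq J$. An \emph{isomorphism of parts over} an elementary map $\tau$ defined on $C$ is a family $f$ of group isomorphisms which commute with the maps $u$ and satisfy $\rho_i'f=\tau\rho_i$. Here $\tau$ is extended to $\dcl(C)$. By (C1), the $B$-part does not change on restriction to a model containing $C$.

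There are two basic examples.
\begin{enumerate}[(a)]
\item If $A\subseteq M$ is algebraically closed, then $B_H:=(G^n/H)(A)$ is a base over $A$. Indeed, in (B3) the coset $c+H$ is algebraic over $uc+J$. We call its part the \emph{$A$-part}. The \emph{algebraic part} is the $\acl(\emptyset)$-part.
\item Let $B_H$ be the union of the groups $S/H$, where $S$ is a $\emptyset$-definable subgroup with $S^o=H$. Let $\Ct\subseteq\acl(\emptyset)$ consist of all elements of the $G_i^n/H_i$ lying over the $B_H$. This is a base over $\Ct$, as one sees by taking sums, products, images and preimages of such $S$. Its part is the \emph{torsion part}. We say $G$ has the \emph{Kummer property} if it is a Kummer base in a saturated model.
\end{enumerate}
For divisible $G$ with the standard tower, $B_H$ in (b) is the torsion subgroup of $G^n/H$, and $\Ct$ is interdefinable with the torsion of $G$. For a noncommutative group, all these notions refer to its abelianisation, as in Lemma~\ref{lem:reduce}.

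\subsection{Back and forth}

\begin{proposition}\label{prop:bf}
Let $N$ be a countable model which is atomic over $C\subseteq N$, and let $B$ be a Kummer base in $N$ over $C$. Let $\wt N,\wt N'$ be covers of $N$, and let $f$ be an isomorphism of their $B$-parts over an elementary permutation $\tau$ of $C$. Then $f$ is induced by an isomorphism $(F,\tau'):\wt N\to\wt N'$ with $\tau'\supseteq\tau$.
\end{proposition}
\begin{proof}
We write $\wt H$ for the distinguished subgroups of either cover. Let $x,x'$ be finite tuples from $\wt N,\wt N'$, and $a,a'$ finite tuples from $N$. Put $H=H(x_0)$. Say $(x,a)\sim(x',a')$ if
\begin{enumerate}[(1)]
\item $f(x+\wt H)=x'+\wt H$, and
\item $\tau\cup\{x_ia\mapsto x_i'a'\}$ is elementary for every $i$.
\end{enumerate}
Since $\tau$ permutes each $B_J$, condition (2) implies $H(x_0')=H$. So the definition is symmetric in the two covers. The empty tuples are related.

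\begin{claim}
Given $(x,a)$, there is an $i$ such that (1), together with (2) for this $i$, implies $(x,a)\sim(x',a')$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:K}(i), choose $i$ with $\Pi_H\cap\ker\rho_i\le K(x_0/Ca)$. Extend the map in (2) to $\theta\in\Aut(\monst)$. By (1) and (B1), $\theta(x_j+H_j)=x_j'+H_j$ for all $j$. Hence $\theta^{-1}\wh{x'}-\wh x\in\Pi_H\cap\ker\rho_i$. So $\theta^{-1}\wh{x'}$ and $\wh x$ have the same type over $Ca$.
\end{proof}

Suppose $(x,a)\sim(x',a')$, and let $y\in\wt N$ and $b\in N$. Put $J=H(x_0y_0)$ and $\xi=f((x,y)+\wt J)$, a coset of $\wt J$ in a power of $\wt N'$. By \eqref{eq:locus}, $\pr J=H$, where $\pr$ omits the last coordinate. Take $i$ as in the Claim for $(xy,ab)$, and then $j\ge i$ as in (C4) for $\pr:J\to H$ in $\wt N'$.

By atomicity, $\tp(y_jb/Cx_ja)$ is isolated. So there are $e,b'\in N$ such that $\tau\cup\{x_jy_jab\mapsto x_j'ea'b'\}$ is elementary. Then $(x_j',e)$ lies in the coset $\rho_j'(\xi)$. By (C1) there is $z\in\xi$ with $z_j=(x_j',e)$. As $f$ commutes with $\pr$, we have $x'-\pr z\in\wt H\cap\ker\rho_j'$. By the choice of $j$, we can add an element of $\wt J\cap\ker\rho_i'$ to $z$ so that it takes the form $(x',y')$. The Claim gives $(xy,ab)\sim(x'y',a'b')$.

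Going back and forth, we build an increasing sequence of related pairs in which, on both sides, the tuples $a$ exhaust $N$ and the tuples $x_0$ exhaust $G(N)$. The maps $a\mapsto a'$ define $\tau'\in\Aut(N)$ extending $\tau$, with $\tau'x_i=x_i'$.

Every $m$-tuple from $\wt N$ has the form $ux+\lambda$, with $x$ from the sequence, $u$ an integer matrix and $\lambda\in\Lambda^m$. Note that $\Lambda\subseteq\wt B_0$. Put
\[ F(ux+\lambda):=ux'+f(\lambda). \]
If $ux_0+J\in B_J$, then $uH(x_0)\subseteq J$ by \eqref{eq:locus}, so (1) gives
\[ f(ux+\lambda+\wt J)=ux'+f(\lambda)+\wt J. \]
The same holds with the covers exchanged. In particular $ux+\lambda\in\wt J$ if and only if $ux'+f(\lambda)\in\wt J$. The case $J=0$ shows that $F$ is a well-defined group isomorphism. The general case shows that it respects each $\wt J$ and induces $f$. By construction $\rho_i'F=\tau'\rho_i$.
\end{proof}

\subsection{Kummer theory over algebraically closed sets}

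\begin{proposition}\label{prop:one}
Let $A$ be algebraically closed and $c\in G^n$. Then there is $H\in\HH$ with $c+H\in A$ and $\Pi_H\lesssim K(c/A)$. Thus the base of example (a) is a Kummer base.
\end{proposition}
\begin{proof}
Put $K=K(c/A)$. Take an uncountable saturated model $N\supseteq A$ independent from $c$ over $A$, and let
\[ Y:=\{x\in G^n(\monst)\mid K(x/N)\lesssim K\}. \]
This set is invariant under $\Aut(\monst/N)$, and contains $c$ and $G^n(N)$. It is a subgroup, since
\[ K(x-y/N)\lesssim K(x-y/Nxy)\le K(x/N)+K(y/N). \]
Among the types over $N$ of elements of $Y$, choose $p$ of maximal Morley rank. Let $\mathbf p$ be its global nonforking extension, and let $H$ be the stabiliser of $\mathbf p$. Then $H$ is $N$-definable and $\RM(H)\le\RM(p)$.

Let $y\in Y$ and $x\vDash\mathbf p|Ny$. Then $x+y\in Y$, so
\[ \RM(x+y/N)\le\RM(p)=\RM(x+y/Ny). \]
Thus $y+\mathbf p$ does not fork over $N$, and is fixed by $\Aut(\monst/N)$. Hence so is $y+H$. This shows that $Y\subseteq H+G^n(N)$.

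In particular, a translate of $p$ by an element of $G^n(N)$ concentrates on $H$. By rank it is a generic type of $H$. It is stabilised by $H$, so $H$ is connected. Its realisations lie in $Y$, so $\Pi_H\lesssim K$ by Lemma~\ref{lem:K}(ii).

Now let $\theta\in\Aut(N/\acl(\emptyset))$. It fixes $\Pi$ pointwise, so $\Pi_{\theta H}=\Pi_H\lesssim K$. By Lemma~\ref{lem:K}(ii),
\[ (\theta H)(\monst)\subseteq Y\subseteq H+G^n(N). \]
The connected definable group $(\theta H+H)/H$ is therefore small, hence trivial. So $\theta H=H$, the ranks being equal. As $N$ is saturated, $H$ is defined over $\acl(\emptyset)$, that is, $H\in\HH$. Finally $c+H\in N\cap\dcl(c)\subseteq A$, by independence.
\end{proof}

\subsection{Kummer theory over several models}

\begin{definition}
A sequence $N_1,\dots,N_k$ of elementary submodels of $N$ is \emph{specialising} if the following holds for each $l\le k$. Whenever a formula $\varphi(x_1,\dots,x_{l-1})$ over $N_l$ is satisfied by tuples $a_j\in N_j$, it is satisfied by tuples $a_j'\in N_j\cap N_l$.
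\end{definition}

This is a first-order property of the structure $(N,N_1,\dots,N_k)$. Fix such a sequence, with $k\ge1$, and put
\[ C:=\bigcup_{j\le k}N_j,\qquad \Gamma:=\sum_{j\le k}G(N_j),\qquad L:=\bigcup_{j<k}N_j,\qquad E:=L\cap N_k. \]
The type $\tp(L/N_k)$ is finitely satisfiable in $E$, so $L$ is independent from $N_k$ over $E$. Moreover $\tp(L/E)$ is stationary. Indeed, by finite satisfiability, the class of a tuple from $L$ under an $E$-definable finite equivalence relation contains a tuple from $E$.

\begin{lemma}\label{lem:sum}
For every $\emptyset$-definable subgroup $S\le G^n$, we have $S\cap\Gamma^n=\sum_jS(N_j)$. The images $B_H$ of $\Gamma^n$ in $G^n/H$ form a base in $N$ over $C$.
\end{lemma}
\begin{proof}
Suppose $\sum_ja_j\in S$ with $a_j\in G^n(N_j)$. Specialising, we find $a_j'\in N_j\cap N_k$ with $a_k+\sum_{j<k}a_j'\in S(N_k)$. Then $\sum_{j<k}(a_j-a_j')\in S$, and the first statement follows by induction on $k$.

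Axioms (B1) and (B2) are clear. For (B3), suppose $uc\in\gamma+J$ with $\gamma\in\Gamma^m$. The first statement, for $S=uG^n+J$, gives $\gamma\in u\gamma'+J$ with $\gamma'\in\Gamma^n$. So $c-\gamma'\in u^{-1}J$. Every coset of $(u^{-1}J)^o$ in $u^{-1}J$ has a point in $N_1$, so $c\in(u^{-1}J)^o+\Gamma^n$.
\end{proof}

\begin{proposition}\label{prop:many}
For each $c\in G^n(N)$ there is $H\in\HH$ with $c\in H+\Gamma^n$ and $\Pi_H\lesssim K(c/C)$. Thus the base of Lemma~\ref{lem:sum} is a Kummer base.
\end{proposition}
\begin{proof}
We use induction on $k$. The case $k=1$ is Proposition~\ref{prop:one}, so let $k\ge2$.

Take an $|N|^+$-saturated elementary extension $(N^*,N_1^*,\dots,N_k^*)$ of $(N,N_1,\dots,N_k)$, with $N^*\prec\monst$. Put $L^*=\bigcup_{j<k}N_j^*$. Suppose a formula $\varphi(x_1,\dots,x_{k-1},y)$ over $N_k$ holds of tuples $a_j\in N_j$ and $c$. By specialising $\exists y\,\varphi$, we can satisfy $\varphi$ with $x_j\in N_j\cap N_k$ and $y\in N_k$. So by saturation there is $\sigma\in\Aut(\monst/N_k)$ with
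\[ \sigma L\subseteq L^*\qquad\text{and}\qquad\sigma c\in N_k^*. \]

Apply the inductive hypothesis to $c-\sigma c$ and $N_1^*,\dots,N_{k-1}^*$. We obtain $H\in\HH$ with
\[ c-\sigma c\in H+\sum_{j<k}G^n(N_j^*),\qquad \Pi_H\lesssim K(c-\sigma c/L^*). \]
Then $c\in H+\sum_{j\le k}G^n(N_j^*)$, so $c\in H+\Gamma^n$ by elementarity. It remains to prove that $K(c-\sigma c/L^*)\lesssim K(c/C)$.

Choose a finite $b\in N_k$ such that $\tp(c/C)$ does not fork over $Lb$, and put $A=\acl(Eb)\subseteq N_k$. By transitivity, $\acl(ALc)$ is independent from $N_k$ over $A$. Types over $A$ are stationary. So any elementary permutation of $\acl(ALc)$ fixing $A$ extends to an automorphism fixing $N_k$, and therefore
\[ K(c/AL)=K(c/C). \]

Let $\theta\in\Aut(\monst)$ fix $L^*$, $b$, $c$ and $\sigma c$. Then $\theta':=\sigma^{-1}\theta\sigma$ fixes $Lbc$. Since $\theta$ permutes $A$ and $\sigma$ fixes $A$ pointwise, $\theta'$ agrees with $\theta$ on $A$. So $\theta'^{-1}\theta$ fixes $ALc$. Since $\sigma$ fixes $\Pi$, we have $\kappa(\theta',c)=\kappa(\theta,\sigma c)$. Hence
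\[ \kappa(\theta,c-\sigma c)=\kappa(\theta,c)-\kappa(\theta',c)=\kappa(\theta'^{-1}\theta,c)\in K(c/C). \]
As $\theta$ varies, the left side runs through an open subgroup of $K(c-\sigma c/L^*)$, by Lemma~\ref{lem:K}(i).
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\wt N,\wt N'$ be covers of $N$. For $j\le k$, let $(F_j,\tau_j)$ be an isomorphism between their restrictions to $N_j$. Suppose that $(F_j,\tau_j)$ and $(F_l,\tau_l)$ always restrict to one and the same isomorphism between the restrictions to $N_j\cap N_l$. Then $\tau:=\bigcup_j\tau_j$ is elementary, and the $F_j$ induce an isomorphism over $\tau$ of the $B$-parts, for $B$ as in Lemma~\ref{lem:sum}.
\end{lemma}
\begin{proof}
By induction on $k$, the map $\alpha=\bigcup_{j<k}\tau_j$ is an elementary permutation of $L$. Extend $\tau_k$ to $\beta\in\Aut(\monst)$. Both maps induce the same permutation of $E$. So the enumerated sets $\alpha L$ and $\beta L$ have the same stationary type over $E$, and both are independent from $N_k$ over $E$. Thus they have the same type over $N_k$, and $\tau$ is elementary.

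Let $\wt\Gamma=\sum_j\wt N_j=\rho^{-1}(\Gamma)$. We claim that $F(\sum_jx^j):=\sum_jF_jx^j$, for $x^j\in\wt N_j$, is well defined. This is clear for $k=1$. Let $k\ge2$ and suppose $\sum_jx^j=0$. Specialising, we write $-\rho(x^k)$ as a sum of elements of the $G(N_j\cap N_k)$, $j<k$. Lift these to $y^j$, and adjust $y^1$ by an element of $\Lambda$ so that $\sum_{j<k}y^j=-x^k$. Then $\sum_{j<k}(x^j-y^j)=0$, so by induction
\[ \sum_{j<k}F_jx^j=\sum_{j<k}F_jy^j=\sum_{j<k}F_ky^j=-F_kx^k. \]
This proves the claim. By symmetry $F:\wt\Gamma\to\wt\Gamma'$ is an isomorphism, and $\rho_i'F=\tau\rho_i$.

By Lemma~\ref{lem:sum} and (C1), an element of $\wt H\cap\wt\Gamma^n$ lies in $\sum_j(\wt H\cap\wt N_j^n)$ up to an element of $\wt H\cap\Lambda^n$, which can be absorbed in the first summand. So $F$ respects $\wt H\cap\wt\Gamma^n$. It therefore induces isomorphisms of the groups $\wt B_H\cong\wt\Gamma^n/(\wt H\cap\wt\Gamma^n)$.
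\end{proof}

\subsection{Independent systems}

By Lascar's theorem \cite{Las}, $T$ is non-multidimensional. The structure theory of such theories \cite{Pil} gives the following.

\begin{fact}\label{fact:nmd}
Let $N\prec M$ be models of $T$.
\begin{enumerate}[(i)]
\item There is a set $I\subseteq M$, independent over $N$, such that $M$ is prime and minimal over $N\cup I$.
\item Every automorphism of $N$ fixing $\acl(\emptyset)$ pointwise extends to $M$.
\end{enumerate}
\end{fact}

For (i), one takes bases in $M$ for strongly regular types over $N$, one type from each non-orthogonality class. Then (ii) holds because the automorphism fixes each class, and the size of a basis depends only on the class.

Let $N$ be countable and let $I$ be as in (i). Put $M_\emptyset=N$. For finite nonempty $s\subseteq I$, recursively choose $M_s\prec M$ prime over $s\cup\bigcup_{t\subsetneq s}M_t$. Then $M_s$ is countable and atomic over that set. By minimality, $M=\bigcup_sM_s$. The next lemma is a case of a property of stable systems from \cite[XII.2]{Sh}; we include a proof.

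\begin{lemma}\label{lem:system}
Let $\mathcal F$ be a finite downward closed family of finite subsets of $I$, and let $p\in I$. Any formula satisfied by tuples $a_s\in M_s$, $s\in\mathcal F$, is satisfied by tuples $a_s'\in M_{s\setminus\{p\}}$ such that $a_s'=a_s$ whenever $p\notin s$.
\end{lemma}
\begin{proof}
We use induction on $\mathcal F$, for all $p$ at once. Each $M_{\{q\}}$ is dominated by $q$ over $N$, so these models are independent over $N$. If the members of $\mathcal F$ have size at most one, the lemma therefore follows from finite satisfiability in $N$.

Otherwise, take $s\in\mathcal F$ of maximal size, and put $\partial=\bigcup_{t\subsetneq s}M_t$. Write the formula as $\varphi(a_s,a)$, and let $\psi(x,e)$ isolate $\tp(a_s/\partial)$. We claim that $\psi(x,e)$ implies $\varphi(x,a)$. If not, it is consistent with both $\varphi(x,a)$ and its negation. Apply the inductive hypothesis for $\mathcal F\setminus\{s\}$ to this statement about $(e,a)$, once for each element of $\bigcup\mathcal F$ outside $s$. This moves $a$ into $\partial$ and fixes $e$, contradicting isolation.

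Now apply the inductive hypothesis, with $p$, to
\[ \exists x\,\psi(x,e)\ \wedge\ \forall x\,(\psi(x,e)\to\varphi(x,a)), \]
obtaining $e'$ and $a'$. If $p\notin s$, then $e'=e$ and we take $a_s'=a_s$. If $p\in s$, then $e'\in M_{s\setminus\{p\}}$, and we take for $a_s'$ any realisation of $\psi(x,e')$ in that model.
\end{proof}

Applying the lemma repeatedly to the formula $x=y$ gives $M_s\cap M_t=M_{s\cap t}$. It also shows that for $s=\{p_1,\dots,p_k\}$, the models $M_{s\setminus\{p_j\}}$ form a specialising sequence in $M_s$.

\subsection{Classification}

\begin{theorem}[Classification]\label{thm:class}
Let $\wt M,\wt M'$ be covers of $M,M'$, let $\tau:M\to M'$ be an isomorphism, and let $A\subseteq M$ be countable and algebraically closed. Then every isomorphism $f$ over $\tau$ from the $A$-part of $\wt M$ to the $\tau A$-part of $\wt M'$ is induced by an isomorphism $(F,\tau'):\wt M\to\wt M'$ with $\tau'|_A=\tau|_A$.
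\end{theorem}
\begin{proof}
We may assume that $M'=M$ and $\tau$ is the identity. Let $N\prec M$ be prime over $A$. By Propositions~\ref{prop:one} and~\ref{prop:bf}, $f$ is induced by an isomorphism $(F_\emptyset,\tau_\emptyset)$ of the restrictions to $N$, with $\tau_\emptyset\in\Aut(N/A)$. By Fact~\ref{fact:nmd}(ii), $\tau_\emptyset$ extends to $\theta\in\Aut(M/A)$. Replacing each $\rho_i'$ by $\theta^{-1}\rho_i'$, we may assume that $\tau_\emptyset$ is the identity.

Let $(M_s)_s$ be a system as above. By recursion on $|s|$, we construct isomorphisms $(F_s,\tau_s)$ of the restrictions to $M_s$, each extending those for the subsets of $s$.

Let $s=\{p\}$. By Proposition~\ref{prop:one} and Lemma~\ref{lem:K}(i), the groups $(G^n/H)(N)$ form a Kummer base in $M_s$ over $N\cup\{p\}$. So Proposition~\ref{prop:bf} extends $F_\emptyset$, over the identity of $N\cup\{p\}$.

Let $|s|\ge2$. The models $M_{s\setminus\{p\}}$, $p\in s$, form a specialising sequence, and $M_s$ is atomic over their union. Since $M_t\cap M_{t'}=M_{t\cap t'}$, the isomorphisms already constructed satisfy the hypothesis of Lemma~\ref{lem:glue}. That lemma gives an isomorphism of parts, which extends to $(F_s,\tau_s)$ by Propositions~\ref{prop:many} and~\ref{prop:bf}.

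The system is directed and has union $M$, so the union of the $(F_s,\tau_s)$ is the required isomorphism.
\end{proof}

Taking $A$ to be a prime model gives the statement of \cite[Theorem~3.31]{BHP}, now for all connected $G$ by Lemma~\ref{lem:reduce}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} we may assume $G$ commutative. Part (i) is Theorem~\ref{thm:class} with $A=\acl(\emptyset)$. For (ii), restrict the given cover to a prime model, embed that model in the other model, and apply Lemma~\ref{lem:exist}.
\end{proof}

\subsection{Classification by the torsion part}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Again we may assume $G$ commutative. Here $B$ and $H(c)$ refer to the base of example (b).

(i) Let $N\prec M$ be prime over $\Ct$. By Proposition~\ref{prop:bf}, an isomorphism of torsion parts extends to the restrictions to $N$. The underlying automorphism of $N$ extends to $M$ by saturation, and Theorem~\ref{thm:class} applies with $A=N$.

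(ii) The algebraic parts are countable, so Theorem~\ref{thm:main} gives at most $2^{\aleph_0}$ covers. Choose $c$ in $M$ such that $K(c/\Ct)$ has infinite index in $\Pi_H$, where $H=H(c)$. Fix a lift $y$ of $c$ in $\wt M$.

\begin{claim}
For each $\zeta\in\Pi_H$, some cover of $M$ with the same torsion part as $\wt M$ contains a tuple $x$ with $\wh x=\wh y+\zeta$.
\end{claim}
\begin{proof}
Let $N\prec M$ be countable with $c\in N$. By Lemma~\ref{lem:exist}, it suffices to find such a cover of $N$. Take tuples $c=c^0,c^1,\dots$ exhausting $G(N)$, each an initial segment of the next. Put $H^k=H(c^k)$, so that $\pr H^{k+1}=H^k$. Work in an $\aleph_1$-saturated elementary extension $\wt N^*$ of $\wt N$, and interpret the groups $\wt J$ there. We keep $\Lambda$ for the kernel in $\wt N$.

We construct lifts $x^k$ of $c^k$, each an initial segment of the next, of the form
\[ x^k=y^k+z^k,\qquad y^k\text{ in }\wt N,\quad z^k\in\wt{H^k}\cap\ker\rho. \]
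Let $y^0=y$. By (C1) and saturation, choose $z^0$ with $\wh{z^0}=\zeta$. Given $x^k$, take $j$ as in (C4) for $\pr:H^{k+1}\to H^k$ and $i=0$. By (C1) in $\wt N$, we can move a tuple from $\Lambda$ lying in $\wt{H^k}$ from $z^k$ to $y^k$ so as to make $\rho_j(z^k)=0$. Then (C4) extends $z^k$ to $z^{k+1}$, and we extend $y^k$ to any lift $y^{k+1}$ of $c^{k+1}$ in $\wt N$.

Let $\wt N_\zeta\le\wt N^*$ be generated by $\Lambda$ and the entries of the $x^k$, with the induced structure. Tuples from $\wt N_\zeta$ have the form $ux^k+\lambda$, and tuples from $\wt N$ have the form $uy^k+\lambda$. If $uc^k+J\in B_J$, then $uH^k\subseteq J$, so these two tuples are congruent modulo $\wt J$. Thus $\wt N_\zeta$ and $\wt N$ have the same torsion part, and in particular the same kernel $\Lambda$.

Each $h\in J(N)$ has a lift $uy^k+\lambda\in\wt J$, and then also $ux^k+\lambda\in\wt J$. This is (C1) for $i=0$. It follows for all $i$, because $\wt J\cap\Lambda^m$ maps onto $\ker(J_i\to J)$. The other axioms are inherited, so $\wt N_\zeta$ is a cover, and $x=x^0$ is as required.
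\end{proof}

Let $J\in\HH$ be least such that $d:=c+J$ is algebraic over $\emptyset$, so $J\subseteq H$. Give $G^n/J$ the tower $G_i^n/J_i$. By Proposition~\ref{prop:one}, $K(c/\Ct)$ contains an open subgroup of $\Pi_J$. So its image $K(d/\Ct c)$ has infinite index in $\Pi_H/\Pi_J$. By Lemma~\ref{lem:K}(i), so does $K(d/\Ct)$. This subgroup is closed, so its index is $2^{\aleph_0}$.

Hence the sequences $(y_i+\zeta_i+J_i)_i$ have $2^{\aleph_0}$ types over $\Ct$. By the Claim, each type arises from an element of the algebraic part of one of our covers. Only countably many types arise in this way from any one cover, and they are preserved by isomorphisms over the torsion part. So there are $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\section{Exponential maps of complex tori}\label{sec:tori}

Let $X\ne0$, $A$ and $k_0$ be as in Theorem~\ref{thm:tori}. Give the group $X$ a predicate for each subtorus of each $X^n$, and for the preimage of each $k_0$-closed subset of each $A^m$. This language is countable.

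With predicates for all closed analytic subsets of its powers, $X$ has quantifier elimination and finite Morley rank; see \cite{Moosa}. An irreducible analytic space is not a union of fewer than $2^{\aleph_0}$ proper analytic subsets. So our reduct is a saturated group of finite Morley rank, and its connected definable subgroups are the subtori. We take $G=X$, with the standard tower.

\subsection{Automorphisms}

For a subquotient $Y$ put $V_Y:=H_1(Y,\Q)$, and let $V:=V_X$. Let $R\subseteq\End_\Q(V)$ be the algebra of maps which, acting diagonally, preserve $V_H\le V^n$ for every subtorus $H$. These conditions are $\Q$-linear, so $R\otimes\R$ contains the complex structure. Therefore the $R$-submodules of $V^n$ are exactly the $V_H$, and an $R$-linear map $V_Y\to V_{Y'}$ is a rational multiple of a homomorphism $Y\to Y'$. Such homomorphisms are $\emptyset$-definable, since their graphs come from subtori.

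Let $\ann$ be the annihilator of $V_A$ in $R$. By Poincar\'e reducibility, $V_A$ is a semisimple $R$-module. So $R/\ann$ is semisimple, and every finitely generated $R/\ann$-module embeds in a power of $V_A$.

Let $W$ be the $\Q$-vector space $\varprojlim\R/\Z$, formed using the multiplication maps. Let $W_0\le W$ be the preimage of $\Q/\Z$. As $Y=H_1(Y,\Z)\otimes\R/\Z$, we have naturally
\[ \wh Y=V_Y\otimes_\Q W, \]
and $V_Y\otimes W_0$ is the preimage of the torsion of $Y$.

A linear map $t:W\to R\otimes W$ acts on each $\wh Y$ by $t_*(v\otimes w)=t(w)v$, where $(r\otimes w')v:=rv\otimes w'$. Suppose that $t(w)=1\otimes w$ for $w\in W_0$, and that $t_*$ has an inverse of the same form. Then $t_*$ descends to a group automorphism of $X$ which fixes the torsion and preserves all subtori.

\begin{lemma}\label{lem:lift}
Let $\tau\in\Aut(\C/k_0)$ fix the torsion of $A$. Then the action of $\tau$ on $A$ is induced by an automorphism of the structure $X$ which fixes the torsion of $X$.
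\end{lemma}
\begin{proof}
The action of $\tau$ on $\wh A=V_A\otimes W$ commutes with $\End_R(V_A)\subseteq\End(A)\otimes\Q$. By the double centraliser theorem, it is given by a unique linear map $t_\tau:W\to(R/\ann)\otimes W$. We have $t_\tau(w)=1\otimes w$ on $W_0$.

The algebra $R/\ann$ is a direct factor of the semisimple quotient of $R$. By Wedderburn's principal theorem, $R\to R/\ann$ therefore has a linear multiplicative section $s$, possibly not unital. Put $e=s(1)$ and
\[ t(w):=(s\otimes1)t_\tau(w)+(1-e)\otimes w. \]
Then $t_*$ is the identity on $(1-e)V\otimes W$ and acts through $t_\tau$ on $eV\otimes W$. The same construction for $\tau^{-1}$ gives its inverse. The resulting automorphism of $X$ acts as $\tau$ on $A$, so it preserves all the predicates.
\end{proof}

\subsection{Kummer theory}

\begin{proposition}\label{prop:tori}
The structure $X$ has the Kummer property.
\end{proposition}
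\begin{proof}
Let $c\in X^n$. Translating by a torsion point changes neither $K(c/\Ct)$ nor $H(c)$. So we may assume that $c$ has a lift
\[ \wh c=\sum_lv_l\otimes w_l, \]
with $v_l\in V^n$ and the $w_l$ linearly independent modulo $W_0$. Then $c$ lies in a torsion coset of a subtorus $H'$ exactly when every $v_l$ lies in $V_{H'}$. So $H:=H(c)$ is given by $V_H=\sum_lRv_l$, and $c\in H$. Let $J\le H$ be the subtorus with $V_J=\ann V_H=\sum_l\ann v_l$.

For a linear map $\delta:W/W_0\to\ann\otimes W_0$, put $t(w)=1\otimes w+\delta(w)$. Replacing $\delta$ by $-\delta$ inverts $t_*$, and $t_*$ is trivial on $\wh A$. So $t_*$ gives an automorphism of the structure $X$ over $\Ct$. It adds $\sum_l\delta(w_l)v_l$ to $\wh c$, and this sum can be any element of $V_J\otimes W_0$. Hence $\Pi_J\le K(c/\Ct)$.

Since $V_H/V_J$ is an $R/\ann$-module, there is a homomorphism $\iota:H\to A^m$ with $(\ker\iota)^o=J$. Put $a=\iota(c)$ and $Y=\iota(H)$. By minimality of $H$, the smallest algebraic subgroup containing $a$ is $Y$. By Proposition~\ref{prop:fg} over $k_0(a)$, and Lemma~\ref{lem:lift}, $K(a/\Ct)$ is open in the Tate module $\Pi_Y$. By Lemma~\ref{lem:K}(i), so is $K(a/\Ct c)=\iota K(c/\Ct)$.

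The kernel of $\iota:\Pi_H\to\Pi_Y$ is $\Pi_J$, which lies in $K(c/\Ct)$. So $K(c/\Ct)$ has finite index in $\Pi_H$.
\end{proof}

\subsection{Characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
By Lemma~\ref{lem:examples}(ii), each of $\rho,\rho'$ makes $LX$ a cover of $X$, with $\wt H=LH$. In both covers the torsion part consists of the groups $((\Q\ker\rho)^n+LH)/LH$, and by hypothesis it carries the same maps. By Proposition~\ref{prop:tori} and Theorem~\ref{thm:torsion}(i), there is an isomorphism $(\sigma,\theta)$ of the covers over the torsion part. This gives $\rho'\sigma=\theta\rho$ and (i), and $\theta$ preserves the subtori.

If $A\ne0$, then $A$ with its $k_0$-closed sets is bi-interpretable with the field $\C$ with constants for $k_0$. So $\theta$ acts on $A$ by some $\tau\in\Aut(\C/k_0)$.

Finally, let $Z\subseteq X^n$ be irreducible, closed and analytic. By Ueno's theorem \cite[Theorem~10.9]{Ueno}, there is a subtorus $J$ stabilising $Z$ such that $Z/J$ is a translate of a subvariety $Z'$ of an abelian subvariety $Y\le X^n/J$. Choose a surjective homomorphism $A^m\to Y$. It commutes with $\theta$, and $\tau$ takes the preimage of $Z'$ to an algebraic set. So $\theta Z'$ is algebraic and $\theta Z$ is analytic. The same applies to $\theta^{-1}$.
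\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Non-rigid groups}

Theorem~\ref{thm:main} applies, for instance, to vectorial extensions of abelian varieties in characteristic $0$, and to $\mathbb G_a$ in characteristic $p$ with its Artin--Schreier tower. Powers of these groups have infinite definable families of connected subgroups, for which our language has no predicates.

Nothing is lost by this. Let $G$ be commutative, and let $H\le G^n$ be connected and definable over a model. Apply Proposition~\ref{prop:one} to a generic point of $H$. It gives $J\in\HH$ with $H\le J$ and $\Pi_H$ open in $\Pi_J$. So $\wh H=\wh J\cap\rho_i^{-1}(H_i)$ for large $i$, and $\wh H$ is already definable with parameters.

\subsection{Morley rank $\omega$}

\begin{proposition}\label{prop:omega}
There is a rigid divisible commutative group of Morley rank $\omega$, in a countable language, with the following property. Every model has two non-isomorphic covers for the standard tower which have kernel $\Z$ and the same restriction to a prime model.
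\end{proposition}
\begin{proof}
Consider the groups
\[ M=\Q/\Z\oplus\Q^{(I)}\oplus W, \]
where $I$ is an infinite set and $W$ is a $\Q$-vector space, with predicates $P_n=\{e/n\mid e\in I\}\subseteq\Q^{(I)}$. They form an elementary class. The axioms say that the group is divisible with torsion $\Q/\Z$, that $P_1$ is infinite and $\Z$-linearly independent, and that multiplication by $m$ is a bijection $P_{mn}\to P_n$.

Call a subgroup \emph{closed} if it has the form $\Q/\Z\oplus\Q^{(I_0)}\oplus W'$, where $I_0\subseteq I$ and $W'$ is a $\Q$-vector space meeting $\Q/\Z\oplus\Q^{(I)}$ trivially. A closed subgroup remains closed in an elementary extension. In an $\aleph_0$-saturated model, $W$ has infinite dimension. So between two such models, the isomorphisms of closed substructures of finite rank form a back-and-forth system. Thus the theory is complete, and isomorphisms of closed substructures are elementary. In particular each $P_n$ is strongly minimal, and $\Q/\Z\oplus\Q^{(I_0)}$ is a prime elementary submodel for any countably infinite $I_0\subseteq I$.

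Over a model $N$, every $n$-tuple can be written as
\[ x=a+\sum_{l\le k}v_le_l+\sum_{l\le d}w_lg_l. \]
Here $a\in N^n$; the $e_l$ are distinct elements of $P_1\setminus N$; the $g_l$ are independent modulo $N$ and the span of the $P_m$; the $w_l\in\Z^n$ form a basis of a subspace $U\le\Q^n$; and $v_l\in\Q^n\setminus U$. The data $a,v_l,w_l$ determine $\tp(x/N)$, so the theory is $\omega$-stable. Conversely, the type determines $U$ and the multiset of classes $v_l+U$. When $n=1$, a type with $U=0$ has Morley rank $k$, and there is only one other type. So the group has Morley rank $\omega$.

Let $G_U$ be the image of $G^d$ under the matrix with columns $w_l$. Suppose that $x$ is generic in a connected $N$-definable subgroup $H$. Then so is $2x$. The finite multiset of nonzero classes $v_l+U$ is thus invariant under doubling, so it is empty. The stabiliser of $\tp(x/N)$ is then $G_U$, so $H=G_U$. Hence the group is rigid.

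Given $\chi_e\in\wh\Z=\End(\Q/\Z)$ for $e\in I$, let $\wt M=\Q\oplus\Q^{(I)}\oplus W$ and $\wt{G_U}=U\otimes\wt M$. Writing $\bar q$ for the class of $q$ in $\Q/\Z$, put
\[ \rho\Bigl(q,\sum_eq_ee,w\Bigr)=\Bigl(\bar q+\sum_e\chi_e\bar q_e,\ \sum_eq_ee,\ w\Bigr). \]
The proof of Lemma~\ref{lem:examples}(ii) shows that this is a cover, and its kernel is $\Z$. The lifts of $e\in P_1$ are the elements $x=(m,e,0)$ with $m\in\Z$. Such a lift satisfies $\rho(x/n)\in P_n$ for all $n$ exactly when $\chi_e=-m$.

Fix a countably infinite $I_0\subsetneq I$. For the first cover, take every $\chi_e$ to be $0$. For the second, change one $\chi_e$ with $e\notin I_0$ to an element of $\wh\Z\setminus\Z$. The two agree over the prime model given by $I_0$. Only in the first does every element of $P_1$ have a lift as above, so they are not isomorphic.
\end{proof}

The one remaining hypothesis, shared with \cite{BHP}, is that the language is countable. It is used in Proposition~\ref{prop:bf}, and we do not know whether it is necessary.

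\begin{question}
Does Theorem~\ref{thm:main} hold in uncountable languages?
\end{question}

\appendix
\section{Kummer theory over finitely generated fields}

The following is known over number fields \cite[Theorem~5.2]{Ber}, \cite[Proposition~A.9]{BHP}, by the method of Ribet \cite{Rib}. The passage to finitely generated fields is a standard specialisation, which we include for completeness. For a single prime, see also \cite{Nie}.

\begin{proposition}\label{prop:fg}
Let $A$ be an abelian variety which is defined, together with its endomorphisms, over a finitely generated field $k$ of characteristic $0$. Let $a\in A(k)$, and suppose that the smallest algebraic subgroup $Y$ containing $a$ is connected. Then
\[ \{\tau\wh a-\wh a\mid\tau\in\Gal(\bar k/k(A_{\mathrm{tors}}))\} \]
is open in $\Pi_Y=\varprojlim Y[n]$.
\end{proposition}
\begin{proof}
Spread out $A$, $Y$, $a$ and the endomorphisms over a smooth integral $\Q$-variety $S$ with function field $k$. There is a closed point $s\in S$ at which specialisation is bijective on geometric endomorphism rings \cite[\S1]{Noot} and injective on $A(k)$ (N\'eron's theorem, \cite[\S11.1]{Serre}). Both conditions come from Hilbert's irreducibility theorem, so they can be met together.

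Then $a$ and $a_s$ have the same annihilator in $\End(A)$. Every abelian subvariety is the connected component of the kernel of an endomorphism. So $Y_s$ is the smallest algebraic subgroup containing $a_s$, and the statement holds for $a_s$ over the residue field of $s$, which is a number field.

The torsion points and the division points of $a$ are finite \'etale over $S$ at each level. So a decomposition group at $s$ acts on them as the absolute Galois group of the residue field acts on their specialisations. Under the identification $\Pi_Y=\Pi_{Y_s}$, the group for $a$ therefore contains the group for $a_s$, which is open.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGH} M. Bays, M. Gavrilovich and M. Hils, \emph{Some definability results in abstract Kummer theory}, Int. Math. Res. Not. (2014); arXiv:1112.6012.
\bibitem{BHP} M. Bays, B. Hart and A. Pillay, \emph{Universal covers of commutative finite Morley rank groups}, J. Inst. Math. Jussieu 19 (2020); arXiv:1403.4883.
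\bibitem{BZ} M. Bays and B. Zilber, \emph{Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. Lond. Math. Soc. 43 (2011).
\bibitem{Ber} D. Bertrand, \emph{Galois descent in Galois theories}, S\'emin. Congr. 23, Soc. Math. France, 2011.
\bibitem{Gav} M. Gavrilovich, \emph{Model theory of the universal covering spaces of complex algebraic varieties}, D.Phil. thesis, Oxford, 2006.
\bibitem{Hart} B. Hart, \emph{An exposition of OTOP}, in Classification Theory, Lecture Notes in Math. 1292, Springer, 1987.
\bibitem{JR} O. Jacquinot and K. Ribet, \emph{Deficient points on extensions of abelian varieties by $\mathbb G_m$}, J. Number Theory 25 (1987).
\bibitem{Kam} M. Kamgarpour, \emph{Stacky abelianization of algebraic groups}, Transform. Groups 14 (2009).
\bibitem{Las} D. Lascar, \emph{Les groupes $\omega$-stables de rang fini}, Trans. Amer. Math. Soc. 292 (1985), 451--462.
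\bibitem{Moosa} R. Moosa, \emph{On saturation and the model theory of compact K\"ahler manifolds}, J. Reine Angew. Math. 586 (2005).
\bibitem{Nie} L. J. Nienhaus, \emph{An open image theorem for arboreal Galois representations attached to abelian varieties}, arXiv:2612.35087.
\bibitem{Noot} R. Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. 97 (1995).
\bibitem{Pil} A. Pillay, \emph{The models of a non-multidimensional $\omega$-stable theory}, Groupe d'\'etude de th\'eories stables 3 (1980--1982), exp.~10.
\bibitem{GST} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
\bibitem{Rib} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979).
\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.
\bibitem{Sh} S. Shelah, \emph{Classification Theory}, 2nd ed., North-Holland, 1990.
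\bibitem{Ueno} K. Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.
\bibitem{Z03} B. Zilber, \emph{Model theory, geometry and arithmetic of the universal cover of a semi-abelian variety}, in Model Theory and Applications, Quad. Mat. 11, 2002.
\bibitem{Z06} B. Zilber, \emph{Covers of the multiplicative group of an algebraically closed field of characteristic zero}, J. London Math. Soc. 74 (2006).
\end{thebibliography}
\end{document}
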